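\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A fully programmable optical Ising simulator with short range couplings from a fixed diffuser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light scattering can evaluate the energy of a large Ising system in one exposure. A thin diffuser makes the range of the interactions adjustable, but the individual couplings are still drawn by the disorder. Here, we prove, in the Gaussian model of the transmission matrix, that a static intensity mask behind the diffuser sets every short range coupling exactly and independently. The modulator displays only the $N$ spins, and one photodiode returns the energy. For $z$ neighbors per spin, $O(z+\ln N)$ mask pixels per spin suffice. The coupling strength does not decrease with $N$ and, for large arrays, is within a factor $4\sqrt2$ of the best that any fixed linear optics allows. With signed detection weights, one pixel per coupling is necessary and sufficient. Finally, we bound the errors due to binary masks and drift, and we treat surface diffusers.
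\end{abstract}

\maketitle

\section{Introduction}

Many hard optimization problems can be written as the search for the ground state of an Ising Hamiltonian \cite{lucas}. The search is NP-hard even when each spin interacts only with a few neighbors on a lattice \cite{barahona}. The problem is encoded in the couplings, so a useful simulator must let the user choose each of them.

Spatial photonic Ising machines write the spins on a spatial light modulator (SLM) and read the energy from the propagated intensity \cite{pierangeli19}. A scattering medium gives random all-to-all couplings \cite{pierangeli21,leonetti}, which can be biased once the transmission matrix is known \cite{jacucci}. Delloye \emph{et al.}~\cite{delloye} used a thin diffuser to tune the interaction length and to couple two clusters of spins. Arbitrary couplings have been reached with other architectures (Table~\ref{tab}). One can multiplex rank-one terms in time, wavelength or space \cite{yamashita,luo,veraldi}, or display the products $\sigma_i\sigma_j$ on the SLM \cite{sakellariou}. One can also weight the far-field intensity with a mask \cite{huang,fan,li25,li26}. On a filled lattice such a mask acts identically on all pairs with the same separation, and Ref.~\cite{li25} obtains arbitrary couplings by spreading $N$ spins over about $N^2$ sites.

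In this Letter, we show that a thin diffuser followed by a mask programs all short range couplings on a filled lattice, in one exposure and at one wavelength. Control of the interaction length thus extends to control of the whole Hamiltonian. We also show that no fixed linear optical system gives couplings that are stronger by more than a constant factor. The results are theoretical, and their proofs are in the Methods.

\begin{table}[b]
\caption{\textbf{Programming $N$ spins with $z$ neighbors each.} ``Sites'' counts the SLM area in macro-pixels. The masked schemes also need a static mask or a weighted camera readout.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccl}
Scheme & Sites & Exposures & Control\\ \hline
Two foci \cite{delloye} & $N$ & 1 & range\\
In time \cite{yamashita} & $N$ & rank & each $J_{ij}$\\
In parallel \cite{luo,veraldi} & up to $\sim N^2$ & 1 & each $J_{ij}$\\
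Products \cite{sakellariou} & $\sim Nz$ & 2 & each $J_{ij}$\\
Mask, filled \cite{li25} & $N$ & 1 & $J(i-j)$\\
Mask, sparse \cite{li25} & $\sim N^2$ & 1 & each $J_{ij}$\\
This work & $N$ & 1 & each local $J_{ij}$
\end{tabular}
\end{ruledtabular}
\end{table}

The spins $\sigma_i=\pm1$ are phases $0$ or $\pi$ on $N$ macro-pixels. Output pixel $m=1,\dots,M$ receives the intensity $I_m=|\sum_i t_{mi}\sigma_i|^2$, where $T=(t_{mi})$ is the transmission matrix \cite{popoff}. If pixel $m$ is given a weight $w_m$, the total signal is
\begin{equation}
I_w=\sum_m w_mI_m=I_0-H,\qquad H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j ,
\label{eq:H}
\end{equation}
where $I_0$ does not depend on the spins and, for a pair $e=\{i,j\}$,
\begin{equation}
J_e=\sum_m w_m\phi_m(e),\qquad \phi_m(e)=2\,\mathrm{Re}(t_{mi}\overline{t_{mj}}).
\label{eq:J}
\end{equation}
We call $w$ a \emph{mask} if $0\le w_m\le1$. In that case the weights are transmittances and a single photodiode performs the sum. In Ref.~\cite{delloye}, one or two weights are nonzero. The intensity is then a convex quadratic form of rank at most four, which can be maximized in polynomial time \cite{ferrez}. Hard problems therefore require many more output pixels.

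Unless stated otherwise, the $t_{mi}$ are independent centered circular complex Gaussians, as in the numerical model of Ref.~\cite{delloye}. Their variances $v_{mi}$ describe the cone of light leaving each spin. Our main example is the \emph{flat cone}. The spins form an $n\times n$ lattice, and the output plane is tiled by cells of the same pitch, each with $S$ pixels. Each spin illuminates a square of $L\times L$ cells, all of them recorded. Inside that square $v_{mi}=\eta/(L^2S)$, where $\eta$ is the mean transmission, and outside it $v_{mi}=0$. The size $L$ is set by the distance $d$ from the diffuser. A Hamiltonian has \emph{range} $\ell<n$ if only spins whose coordinates differ by at most $\ell$ are coupled. A bulk spin then has $z=4\ell(\ell+1)$ neighbors.

We first allow weights of either sign, as in a camera readout. Pixel $m$ \emph{sees} spin $i$ if $t_{mi}$ is not identically zero. Independence is not needed here.

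\begin{theorem}\label{t1}
Let the entries of $T$ that are not identically zero have a joint density, and let $\Ec$ be a set of pairs. Almost surely, real weights produce every $J\in\mathbb R^{\Ec}$ if and only if the pairs can be assigned distinct pixels, each of which sees both spins of its pair.
\end{theorem}

For the flat cone with $L=\ell+1$, every Hamiltonian of range $\ell$ is therefore available as soon as
\begin{equation}
S\ge z/2 .
\label{eq:threshold}
\end{equation}
Exactly one pixel per coupling is used, and for large $n$ no smaller $S$ works. Four pixels per spin suffice to set all nearest-neighbor and diagonal couplings. However, the weights may be very large, and they then amplify the noise. A usable simulator needs bounded, nonnegative weights and a signal that survives as $N$ grows.

Our main result provides this for an arbitrary variance profile. For $e=\{i,j\}$, define
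\begin{equation}
s_{me}^2=2v_{mi}v_{mj},\quad D_e=\sum_m s_{me}^2,\quad \omega_{me}=\frac{s_{me}^2}{D_e}.
\end{equation}
Thus $\omega_{me}$ is the share of pixel $m$ in the pair $e$, and $\sum_m\omega_{me}=1$. For a set $\Ec$ of pairs with $D_e>0$, let
\begin{gather}
\alpha=\max_m\sum_{e\in\Ec}\omega_{me},\qquad \mu=\max_{m,\,e\in\Ec}\omega_{me},\\
\|J\|_*^2=\max_m\sum_{e\in\Ec}\omega_{me}\frac{J_e^2}{D_e}.
\end{gather}
The load $\alpha$ counts the couplings per pixel in the busiest part of the output plane.

\begin{theorem}\label{t2}
There is an absolute constant $c>0$ with the following property. If $0<\epsilon<1$ and
\begin{equation}
\alpha+\mu\ln(2M/\epsilon)\le c,
\label{eq:cond}
\end{equation}
then, with probability at least $1-\epsilon$ over the medium, every $J\in\mathbb R^{\Ec}$ with $\|J\|_*\le1/4$ is produced exactly by a mask.
\end{theorem}

One medium thus serves all targets. For the flat cone with $L=2\ell$, the theorem shows that, for an absolute constant $C$,
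\begin{equation}
S\ge C\,[\,z+\ln(N/\epsilon)\,]
\label{eq:S}
\end{equation}
is enough to program every Hamiltonian of range $\ell$ with
\begin{equation}
|J_{ij}|\le J_0=\frac{\eta}{4z}.
\label{eq:J0}
\end{equation}
All couplings beyond the range are exactly zero. The mask is found once per problem, by solving the linear program given by Eq.~(\ref{eq:J}) and $0\le w_m\le1$. It stays fixed during the ground-state search.

Could a designed optical element do much better than the disorder? The next result limits every fixed system, including holograms and interferometer networks.

\begin{theorem}\label{t3}
Let $T$ be any matrix with $\sum_{m,i}|t_{mi}|^2=\eta N$, and let $\bar z=2|\Ec|/N$. If masks produce all sign patterns $J_e=\pm J_1$ on $\Ec$, with $J_1>0$, then
\begin{equation}
M\ge|\Ec|,\qquad J_1\le\frac{\sqrt2\,\eta}{\bar z}.
\end{equation}
\end{theorem}

For pairs of range $\ell$, $\bar z\to z$ as $n\to\infty$. At equal transmission, Eq.~(\ref{eq:J0}) is then within a factor $4\sqrt2$ of the limit. The pixel count of Eq.~(\ref{eq:S}) is also optimal up to a constant when $z\gtrsim\ln N$, and for $\ell=1$ its logarithm cannot be removed. Shot noise behaves in the same way. With $\nu$ incident photons per spin, the measured value of $H/J_0$ has mean variance at most $16z^2N/(\eta\nu)$. For any fixed optics with a readout linear in the intensities, some sign pattern has mean variance at least $\bar z^2N/(8\eta\nu)$.

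The programming tolerates two common imperfections. Rounding each $w_m$ at random to $0$ or $1$, as a micromirror array would require, gives a root-mean-square error of at most $4J_0\sqrt{z/S}$ per coupling. Suppose next that the medium drifts from $T$ to $\sqrt{1-\kappa^2}\,T+\kappa T'$, with $T'$ an independent copy. The couplings are then rescaled by $1-\kappa^2$, with an error of at most $12\kappa J_0\sqrt{z/S}$. Neither bound grows with $N$.

We finally turn to the spin glasses that become accessible. Range $\ell=1$ contains the square-lattice Edwards--Anderson model. Range $\ell=2$ contains the two-layer grid, whose ground state is NP-hard \cite{barahona}, through the map $(x,y,b)\mapsto(2x+b,y)$ with $b\in\{0,1\}$. A thick medium has $v_{mi}=\eta/M$, so that $\alpha=|\Ec|/M$, $\mu=1/M$ and $\|J\|_*^2=\sum_eJ_e^2/(2\eta^2)$. With $M\ge C[N^2+\ln(1/\epsilon)]$, it realizes every coupling matrix up to an overall scale. This includes the Sherrington--Kirkpatrick model, for which replica symmetry breaking is proved \cite{talagrand,acz}. The analogy drawn in Ref.~\cite{delloye} from two clusters can therefore be replaced by overlap measurements on that Hamiltonian itself, provided the search algorithm equilibrates.

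To summarize, a fixed thin diffuser and a static mask realize every Ising Hamiltonian of a given range, with one macro-pixel per spin and a coupling strength that is optimal up to a constant.

Several questions remain. We have not evaluated $c$, so the oversampling needed in practice must be measured. For a surface diffuser, neighboring output pixels are correlated. The Methods show that exact programming persists at half the strength, but with a finer mask whose pixel count we do not claim to be optimal. Sparse graphs without spatial locality remain better served by spin-product encoding \cite{sakellariou}. Finally, our results concern the evaluation of the energy and imply no faster search for its minimum.

\section*{Methods}

{\bf Notation and origin of the tools.}
We regard $\phi_m$ as a vector in $\mathbb R^{\Ec}$, with Euclidean norm $|\cdot|$. We write $x_+=\max(x,0)$ and $\|X\|_{L^p}=(\E|X|^p)^{1/p}$. The letter $C$ denotes absolute constants.

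Theorem~\ref{t1} adapts the classical link between generic rank and matchings \cite{edmonds}. Designed local intensity measurements that span the banded matrices are used in phase retrieval \cite{iwen}, and speckle intensities have been used to estimate quadratic functions of the input approximately \cite{delogne}. The proof of Theorem~\ref{t2} follows the duality between $\ell_1$ lower bounds and expansions with bounded coefficients \cite{lv}. Such lower bounds are known for dense, identically distributed rank-one measurements \cite{ccg,cai}. The new step is a bound for localized measurements, in a norm adapted to the cones, whose constant does not depend on $N$. Theorem~\ref{t3} is in the spirit of the bounds for informationally complete measurements \cite{scott}.

{\bf Signed weights.}
Equation~(\ref{eq:J}) is onto if and only if the matrix $(\phi_m(e))$ has a nonzero minor of size $|\Ec|$. A nonzero term in the expansion of such a minor assigns distinct pixels to the pairs, each seeing both of its spins.

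Conversely, fix an assignment $e\mapsto m(e)$. The corresponding minor is a polynomial in the real and imaginary parts of the entries. For each $e$, set the two entries of row $m(e)$ that belong to $e$ equal to $1$, and the rest of that row to $0$. The submatrix becomes twice the identity. The polynomial is therefore not identically zero, and it vanishes with probability zero. This proves Theorem~\ref{t1}.

In the flat cone, each cell sees the spins in an $L\times L$ window. For $L=\ell+1$, only pairs of range $\ell$ share a cell, and their separations $\pm\delta$ fall into $z/2$ classes. Send $\{i,j\}$ to the cell whose window has its lower left corner at $(\min(i_1,j_1),\min(i_2,j_2))$. The corner and the class determine the pair, so each cell receives at most $z/2$ pairs. This proves that Eq.~(\ref{eq:threshold}) suffices. It is necessary for large $n$ because $M\ge|\Ec|$, while $M/N\to S$ and $|\Ec|/N\to z/2$.

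{\bf Reduction to an inequality.}
We now prove Theorem~\ref{t2}. The couplings produced by masks form a compact convex set with support function
\begin{equation}
h(u)=\sum_m\ip{\phi_m}{u}_+ .
\end{equation}
A vector $J$ belongs to this set if $\ip{J}{u}\le h(u)$ for all $u\in\mathbb R^{\Ec}$. Define
\begin{equation}
|u|_m^2=\sum_e s_{me}^2u_e^2,\qquad \|u\|=\sum_m|u|_m .
\end{equation}
The latter is a norm because $D_e>0$. Inserting $\sum_m\omega_{me}=1$ and applying the Cauchy--Schwarz inequality for each $m$ gives, for any $y\in\mathbb R^{\Ec}$,
\begin{equation}
|\ip{y}{u}|=\Big|\sum_m\sum_e\frac{s_{me}y_e}{D_e}\,s_{me}u_e\Big|\le\|y\|_*\|u\| .
\label{eq:dual}
\end{equation}
It is therefore enough to prove that $h(u)\ge\|u\|/4$ for all $u$.

{\bf Mean of the support function.}
Write $t_{mi}=\sqrt{v_{mi}}\,g_i$, with $g$ a standard complex Gaussian vector. Then $X=\ip{\phi_m}{u}=g^\dagger Ug$, where $U$ is real symmetric, with entries $u_{ij}\sqrt{v_{mi}v_{mj}}$ on $\Ec$ and zero elsewhere. Its eigenvalues $\lambda_k$ satisfy $\sum_k\lambda_k=0$ and $\sum_k\lambda_k^2=|u|_m^2$. Hence $\E X=0$, and
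\begin{equation}
|\E\exp(\mathrm iqX)|=\prod_k\frac{1}{\sqrt{1+q^2\lambda_k^2}}\le\frac1{\sqrt{1+q^2|u|_m^2}} .
\end{equation}
Using $|X|=(2/\pi)\int_0^\infty(1-\cos qX)\,q^{-2}dq$, we obtain
\begin{equation}
\E|X|\ge\frac{2|u|_m}{\pi}\int_0^\infty\frac{1-(1+q^2)^{-1/2}}{q^2}\,dq=\frac{2|u|_m}{\pi}.
\end{equation}
The integral equals $1$, since a primitive is $(\sqrt{1+q^2}-1)/q$. As $\E X_+=\E|X|/2$, summing over pixels gives
\begin{equation}
\E h(u)\ge\|u\|/\pi .
\label{eq:mean}
\end{equation}

{\bf Fluctuations of the support function.}
Let $Z=\sup_{\|u\|\le1}|h(u)-\E h(u)|$, let $p\ge2$, and let $\tau_k$ be independent random signs. The rows of $T$ are independent, and $x_+$ is $1$-Lipschitz and vanishes at $0$. Symmetrization and the contraction principle (Ref.~\cite{lt}, Lemma~6.3 and Theorem~4.12) each cost a factor $2$ and give
\begin{equation}
\|Z\|_{L^p}\le4\Big\|\sup_{\|u\|\le1}|\ip{\xi}{u}|\Big\|_{L^p},\qquad \xi=\sum_k\tau_k\phi_k .
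\end{equation}
By Eq.~(\ref{eq:dual}), the supremum is at most $\|\xi\|_*=\max_m|Y^m|$, where $Y^m_e=s_{me}\xi_e/D_e$. Therefore
\begin{equation}
\|Z\|_{L^p}\le4M^{1/p}\max_m\big\||Y^m|\big\|_{L^p}.
\label{eq:Z}
\end{equation}

Fix $m$ and the signs. Write $t_{ki}=\sqrt{v_{ki}/2}\,(x_{k1i}+\mathrm ix_{k2i})$, with independent real standard Gaussians $x$. For $e=\{i,j\}$,
\begin{equation}
Y^m_e=\sum_k\sum_{b=1,2}a_{ke}\,x_{kbi}x_{kbj},\quad a_{ke}=\tau_k\sqrt{\frac{\omega_{me}\omega_{ke}}{2}} .
\end{equation}
This vector has mean zero. By Jensen's inequality, subtracting a copy built from independent variables $x'$ can only increase its $L^p$ norm. The vectors $y=(x+x')/\sqrt2$ and $y'=(x-x')/\sqrt2$ are independent standard Gaussians, and
\begin{equation}
x_ix_j-x_i'x_j'=y_iy_j'+y_jy_i' .
\end{equation}
Moreover, for a standard Gaussian $\gamma\in\mathbb R^{\Ec}$ and a fixed vector $Y$, one has $|Y|\le Cp^{-1/2}\|\ip{\gamma}{Y}\|_{L^p}$. It follows that
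\begin{equation}
\big\||Y^m|\big\|_{L^p}\le\frac{C}{\sqrt p}\Big\|\sum_{e,r,r'}A_{err'}\gamma_ey_ry'_{r'}\Big\|_{L^p}.
\label{eq:chaos}
\end{equation}
Here $A_{err'}=a_{ke}$ when $r=(k,b,i)$, $r'=(k,b,j)$ and $e=\{i,j\}$, and $A_{err'}=0$ otherwise.

Lata\l a's theorem (Ref.~\cite{latala}, Theorem~1; see also Ref.~\cite{lehec}) states that, for any real array and $p\ge2$, the last norm is at most
\begin{equation}
C\,(p^{1/2}A_1+pA_2+p^{3/2}A_3).
\end{equation}
In this bound, $A_1$ is the Euclidean norm of the array. The quantity $A_2$ is the largest operator norm among the three matrices that take one index as the row and the other two as the column. The quantity $A_3$ is the maximum of the trilinear form on three unit vectors. We bound them in turn.

First, $A_1^2=4\sum_{k,e}a_{ke}^2=2\sum_e\omega_{me}\le2\alpha$.

Second, any two indices of a nonzero entry determine the third. In each of the three matrices the rows thus have disjoint supports, and the operator norm is the largest row norm. Row $e$ has squared norm $2\omega_{me}\le2\mu$. Row $(k,b,i)$ has squared norm $\sum_{e\ni i}\omega_{me}\omega_{ke}/2\le\alpha\mu/2$. Since $\alpha\le1$ for $c\le1$, we get $A_2\le\sqrt{2\mu}$.

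Third, contracting the index $e$ with a unit vector $f$ leaves a block diagonal matrix, with one block for each $(k,b)$. Each block has squared Frobenius norm $\sum_ef_e^2\omega_{me}\omega_{ke}\le\mu^2$. Hence $A_3\le\mu$.

These bounds do not depend on $m$ or on the signs. Equations~(\ref{eq:Z}) and (\ref{eq:chaos}) give
\begin{equation}
\|Z\|_{L^p}\le CM^{1/p}\big(\sqrt\alpha+\sqrt{p\mu}+p\mu\big).
\end{equation}
Take $p=2+\ln(M/\epsilon)$. Then $M^{1/p}\le3$ and, by Eq.~(\ref{eq:cond}), $p\mu\le3c$, so that $\|Z\|_{L^p}\le C\sqrt c$. By Markov's inequality, $Z\le3C\sqrt c$ except with probability at most $3^{-p}\le\epsilon$. Choose $c\le1$ so that $3C\sqrt c\le1/\pi-1/4$. Equation~(\ref{eq:mean}) then gives $h(u)\ge\|u\|/4$ for all $u$, which proves Theorem~\ref{t2}.

{\bf Application to the flat cone.}
Let $L=2\ell$ and $v=\eta/(L^2S)$. Take for $\Ec$ all pairs that share a cell, so that every other coupling vanishes for any mask. A pair with separation $\pm\delta$ shares
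\begin{equation}
K_\delta=(L-|\delta_1|)(L-|\delta_2|)
\end{equation}
cells. Thus $D_e=2v^2SK_\delta$, and $\omega_{me}=1/(SK_\delta)$ on the pixels that see both spins. A window contains at most $K_\delta$ pairs of that class, so each class contributes at most $1/S$ to $\sum_e\omega_{me}$. There are $2L(L-1)\le2z$ classes. Hence $\alpha\le2z/S$, $\mu\le1/S$ and $M\le9NS$, and Eq.~(\ref{eq:S}) implies Eq.~(\ref{eq:cond}) for $C$ large enough.

A target of range $\ell$ is nonzero on at most $z/2$ classes, each with $K_\delta\ge\ell^2$. If $|J_e|\le J_0$, then
\begin{equation}
\|J\|_*^2\le\frac{z}{2S}\,\frac{J_0^2}{2v^2S\ell^2}=\frac{4\ell^2zJ_0^2}{\eta^2}\le\frac{z^2J_0^2}{\eta^2}=\frac1{16},
\end{equation}
which proves Eq.~(\ref{eq:J0}).

For $\ell=1$, each of the $(n-1)^2$ pairs with separation $(1,1)$ is seen by a single cell, a different one for each pair. With probability $2^{-S}$, all $S$ values $\phi_m(e)$ in that cell are negative, and no mask makes $J_e$ positive. Full programmability then has probability at most $(1-2^{-S})^{(n-1)^2}$, so $S$ must grow like $\ln N$.

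For cones with tails, Theorem~\ref{t2} applies to any $\Ec$ that satisfies Eq.~(\ref{eq:cond}). A pair outside $\Ec$ acquires a coupling of modulus at most $\sum_m|\phi_m(e)|$. The mean of this bound is at most $\sum_ms_{me}$, which decays with the overlap of the two cones.

{\bf Limits of fixed optics.}
The sign patterns span $\mathbb R^{\Ec}$, so $M\ge|\Ec|$. Let $P_m=\sum_i|t_{mi}|^2$, and discard the pixels with $P_m=0$. Then
\begin{equation}
|\phi_m|^2\le4\sum_{i<j}|t_{mi}|^2|t_{mj}|^2\le2P_m^2 .
\end{equation}
If a mask produces $J_1\tau$ with $\tau\in\{\pm1\}^{\Ec}$, then $J_1|\Ec|\le h(\tau)$. The average of $\ip{\phi_m}{\tau}_+$ over uniform $\tau$ is at most $|\phi_m|/2$. Hence $J_1|\Ec|\le\sum_mP_m/\sqrt2=\eta N/\sqrt2$, which proves Theorem~\ref{t3}.

For shot noise, let the counts $N_m$ be independent Poisson variables with means $\nu I_m$. Suppose that real weights produce the couplings $\tau$. The estimator $\sum_mw_mN_m/\nu$ has variance $\sum_mw_m^2P_m/\nu$ on average over uniform spins. By the Cauchy--Schwarz inequality,
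\begin{equation}
|\Ec|^2\le\Big(\sum_mw_m^2P_m\Big)\sum_m\frac{\ip{\phi_m}{\tau}^2}{P_m}.
\end{equation}
The last sum has average at most $2\eta N$ over $\tau$. Some pattern therefore has variance at least $|\Ec|^2/(2\eta N\nu)=\bar z^2N/(8\eta\nu)$. In our scheme the photodiode count has mean $\nu I_w\le\nu\sum_mI_m$. Averaged over spins and media, the variance of $H/J_0$ is at most $\eta N/(\nu J_0^2)=16z^2N/(\eta\nu)$.

{\bf Rounding and drift.}
Let the mask be any function of $T$. The mean squares below include the average over the medium. We have $\E\phi_m(e)^2=s_{me}^2$ and, for the flat cone with $L=2\ell$,
\begin{equation}
D_e\le\frac{2\eta^2}{L^2S}\le\frac{64zJ_0^2}{S},
\end{equation}
because $L^2\ge z/2$. Opening each pixel independently with probability $w_m$ changes $J_e$ by a centered error of mean square $\E\sum_mw_m(1-w_m)\phi_m(e)^2\le D_e/4$.

Under drift, $\phi_m(e)$ becomes $(1-\kappa^2)\phi_m(e)+\zeta_m$. Given $T$, the $\zeta_m$ are independent and centered. The drifted matrix has the law of $T$, so $\E\zeta_m^2=[1-(1-\kappa^2)^2]s_{me}^2\le2\kappa^2s_{me}^2$. Since $w_m\le1$, the error in $J_e$ has mean square at most $2\kappa^2D_e$. Both stated bounds follow.

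{\bf Surface diffusers.}
We model a rough surface by circular complex Gaussian white noise $dW$ \cite{goodman}. At wavelength $\lambda$, the square macro-pixel $B_i$ of side $a$ produces the field
\begin{equation}
t_i(y)=\frac{\sqrt{\rho_i(y)}}{a}\int_{B_i}\exp\Big(\frac{\mathrm i\pi|y-x|^2}{\lambda d}\Big)\,dW(x),
\end{equation}
where the mean intensity $\rho_i$ equals $\eta/(La)^2$ inside the cone and zero outside. Fields from different spins are independent. For one spin, distinct points $y$ give linearly independent integrands. The values at finitely many points of the cone thus have a joint density, and Theorem~\ref{t1} applies to point detectors.

The covariance of $t_i(y)$ and $t_i(y')$ is proportional to
\begin{equation}
\prod_{k=1,2}\mathrm{sinc}\frac{\pi a(y_k-y_k')}{\lambda d},\qquad \mathrm{sinc}\,x=\frac{\sin x}{x}.
\end{equation}
It vanishes between distinct points of any translate of the lattice $(\lambda d/a)\mathbb Z^2$. Suppose that $F=a^2/(\lambda d)$ is an integer, and give each point of a translate the area $(\lambda d/a)^2$. Each translate then reproduces the independent flat cone exactly, with $S=F^2$. The power transmitted by a mask $w(y)$ is the average of the corresponding signals over all translates.

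Assume that $L=2\ell$ and that $F^2$ satisfies Eq.~(\ref{eq:S}). Each translate is fully programmable with probability at least $1-\epsilon$. By Markov's inequality, with probability at least $1-2\epsilon$ the programmable translates make up a fraction $\beta\ge1/2$. On each of them, use the mask of least Euclidean norm that produces $J/\beta$, and block the others. This realizes every Hamiltonian of range $\ell$ with $|J_{ij}|\le J_0/2$.

For a cone angle $\Theta=La/d$, the condition on $F$ reads
\begin{equation}
a\ge C\,\frac{\lambda}{\Theta}\,\ell\sqrt{z+\ln(N/\epsilon)} .
\end{equation}
At fixed range and angle, the total aperture area thus grows only as $N\ln N$.

\begin{thebibliography}{99}
\bibitem{lucas} A. Lucas, Front. Phys. \textbf{2}, 5 (2014).
\bibitem{barahona} F. Barahona, J. Phys. A \textbf{15}, 3241 (1982).
\bibitem{pierangeli19} D. Pierangeli, G. Marcucci, and C. Conti, Phys. Rev. Lett. \textbf{122}, 213902 (2019).
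\bibitem{pierangeli21} D. Pierangeli, M. Rafayelyan, C. Conti, and S. Gigan, Phys. Rev. Applied \textbf{15}, 034087 (2021).
\bibitem{leonetti} M. Leonetti \emph{et al.}, Proc. Natl. Acad. Sci. USA \textbf{118}, e2015207118 (2021).
\bibitem{jacucci} G. Jacucci \emph{et al.}, Phys. Rev. A \textbf{105}, 033502 (2022).
\bibitem{delloye} L. Delloye, G. Jacucci, R. Pandya, D. Pierangeli, C. Conti, and S. Gigan, arXiv:2309.10764.
\bibitem{yamashita} H. Yamashita \emph{et al.}, Phys. Rev. Lett. \textbf{131}, 063801 (2023).
\bibitem{luo} L. Luo, Z. Mi, J. Huang, and Z. Ruan, Sci. Adv. \textbf{9}, eadg6238 (2023).
\bibitem{veraldi} D. Veraldi \emph{et al.}, Phys. Rev. Lett. \textbf{134}, 063802 (2025).
\bibitem{sakellariou} J. Sakellariou, A. Askitopoulos, G. Pastras, and S. I. Tsintzos, Phys. Rev. Lett. \textbf{134}, 203801 (2025).
\bibitem{huang} J. Huang, Y. Fang, and Z. Ruan, Commun. Phys. \textbf{4}, 242 (2021).
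\bibitem{fan} W. Fan \emph{et al.}, arXiv:2310.14781.
\bibitem{li25} H. Li, G. Wang, E. Hasman, B. Wang, and X. Chen, arXiv:2510.01998.
\bibitem{li26} H. Li, J. Liu, G. Wang, E. Hasman, X. Chen, and B. Wang, arXiv:2609.25613.
\bibitem{popoff} S. M. Popoff \emph{et al.}, Phys. Rev. Lett. \textbf{104}, 100601 (2010).
\bibitem{ferrez} J.-A. Ferrez, K. Fukuda, and Th. M. Liebling, Eur. J. Oper. Res. \textbf{166}, 35 (2005).
\bibitem{talagrand} M. Talagrand, Ann. Math. \textbf{163}, 221 (2006).
\bibitem{acz} A. Auffinger, W.-K. Chen, and Q. Zeng, Commun. Pure Appl. Math. \textbf{73}, 921 (2020).
\bibitem{edmonds} J. Edmonds, J. Res. Natl. Bur. Stand. B \textbf{71}, 241 (1967).
\bibitem{iwen} M. A. Iwen, B. Preskitt, R. Saab, and A. Viswanathan, arXiv:1612.01182.
\bibitem{delogne} R. Delogne \emph{et al.}, arXiv:2212.00660.
\bibitem{lv} Yu. Lyubarskii and R. Vershynin, IEEE Trans. Inf. Theory \textbf{56}, 3491 (2010).
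\bibitem{ccg} Y. Chen, Y. Chi, and A. J. Goldsmith, IEEE Trans. Inf. Theory \textbf{61}, 4034 (2015).
\bibitem{cai} T. T. Cai and A. Zhang, Ann. Stat. \textbf{43}, 102 (2015).
\bibitem{scott} A. J. Scott, J. Phys. A \textbf{39}, 13507 (2006).
\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces} (Springer, 1991).
\bibitem{latala} R. Lata\l a, Ann. Probab. \textbf{34}, 2315 (2006).
\bibitem{lehec} J. Lehec, in \emph{S\'eminaire de Probabilit\'es XLIII} (Springer, 2011), arXiv:1011.2139.
\bibitem{goodman} J. W. Goodman, \emph{Speckle Phenomena in Optics} (Roberts and Company, 2007).
\end{thebibliography}

\end{document}
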